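\documentclass[prd,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hp}{\mathscr{H}^+}
\newcommand{\Ip}{\mathscr{I}^+}
\begin{document}
\title{Aretakis Hair of Every Order for Extreme Kerr Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every Aretakis charge of an axisymmetric massless scalar field on an extreme Kerr or Kerr-Newman black hole can be read from the late-time field on one sphere outside the event horizon. For each order $L$, a finite combination of multipoles and their time derivatives decays as $t^{-2L-2}$, and its prefactor is an explicit constant times the $L$th charge. We also obtain the leading tail of every multipole excited by mode coupling, with its radial profile and coefficient, at finite distances and along the horizon. These formulas decide, for every pair of initial and measured multipoles, whether the linear relationship proposed by Burko, Khanna, and Sabharwal holds. Of the six cases they simulated, it fails in exactly the two where they saw deviations. These deviations are a property of the wave equation, and more accurate simulations will not remove them.
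\end{abstract}
\maketitle

\section{Introduction}

A massless scalar field on an extreme black hole (BH) has infinitely many conserved charges $H_0,H_1,H_2,\dots$ on the event horizon $\Hp$ \cite{Aretakis:2015,Lucietti:2012}. They constitute hair to the extent that they can be measured from outside. For extreme Reissner-Nordstr\"om (ERN), Ori \cite{Ori} and Sela \cite{Sela} argued that horizon data produce a tail $(r-M)^{-\ell-1}t^{-2\ell-2}$ in the multipole $\ell$, with a prefactor tied to the Aretakis charge (see also \cite{LMRT,Bhattacharjee}). Angelopoulos, Aretakis, and Gajic proved the leading asymptotics of the field on ERN, and showed that $H_0$ can be measured at finite distances and at null infinity $\Ip$ \cite{AAG:hair,AAG:ERN}.

Less is known for extreme Kerr (EK). Axisymmetric fields are known to decay, though not with sharp rates \cite{Aretakis:2012,GiorgiWan}. Decay without symmetry was recently proved for slowly rotating extreme Kerr-Newman \cite{FGW}. Tail exponents have been computed in the frequency domain \cite{CasalsZimmerman,GrallaZimmerman}, and there is numerical evidence that $H_0$ is measurable \cite{BKS:2021,AKS}. Gajic derived the tails of non-axisymmetric modes under an integrability assumption, and stated the axisymmetric analogue of \cite{AAG:ERN} as an expectation \cite{Gajic}. We know of no proof of it, even for the monopole.

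Rotation couples the multipoles. Burko, Khanna, and Sabharwal (BKS) \cite{BKS} evolved data with a single multipole $\ell'$ on EK, and compared the prefactor of the tail of a multipole $\ell$ with a horizon constant of that multipole. They examined six pairs $(\ell',\ell)$, each with a one-parameter family of Gaussian data. The relationship was linear for four pairs. For $(0,2)$ and $(2,2)$ it was linear only for data close to the horizon, and they proposed that better simulations would restore linearity.

Here we solve the problem analytically. We show that the leading tails of the individual multipoles generically contain only $H_0$ and $H_1$, which hide all the other charges. We then construct combinations $\Psi_L$ of multipoles and their time derivatives in which the lower charges cancel. For every $L\ge0$, every $r>M$, and all smooth axisymmetric data that vanish at large $r$, we prove that
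\begin{equation}
H_L=\frac{(-1)^{L+1}(2L+1)!}{L!\,[2(M^2+a^2)]^{2L+2}}\;(r-M)^{L+1}\lim_{t\to\infty}t^{2L+2}\,\Psi_L(t,r)\,.
\label{main}
\end{equation}
We also determine all pairs $(\ell',\ell)$ for which the relationship of BKS holds, with the exact slopes.

The proof uses several established ideas. These are the weighted multipliers of \cite{DR}, commutation with the Carter operator \cite{AB}, the iterative improvement of a weak decay estimate \cite{MTT,LukOh}, and the use of time integrals and of charges transported along null rays \cite{AAG:2018,AAG:ERN,AAG:Kerr}. All the estimates that we need are proved in the appendices.

\section{Analytical approach}

We consider an extreme Kerr-Newman BH, $a^2+Q^2=M^2$, so that EK is the case $a=M$. Set
$$x=r-M\,,\qquad b^2=M^2+a^2\,,\qquad r_*=x+2M\ln(x/b)-b^2/x\,.$$
We use a hyperboloidal time $\tau=t-\eta(r)$, where $\eta+r_*$ is smooth in $x$ at $x=0$ and $\eta-r_*$ is smooth in $1/x$ at infinity. Let $T=\partial_\tau$, and let $\Delta_S$ be the Laplacian of the unit sphere. The axisymmetric wave equation is
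\begin{equation}
\cL\psi:=\partial_x(x^2\partial_x\psi)+\Delta_S\psi+\cB\,T\psi-C\,T^2\psi=0\,,
\label{wave}
\end{equation}
where
$$\cB=2\gamma\,\partial_x+\frac{d\gamma}{dx}\,,\qquad \gamma=-x^2\frac{d\eta}{dx}\,,\qquad C=\frac{(r^2+a^2)^2-\gamma^2}{x^2}-a^2\sin^2\theta\,.$$
Note that $\gamma(0)=b^2$. We require spacelike slices, that is, $C>0$ up to and including both ends. The slicing of BKS is of this type. Multipoles are defined by $\psi=\sum_\ell\psi_\ell P_\ell(\cos\theta)$.

The Couch-Torrence inversion \cite{CT,BizonFriedrich},
\begin{equation}
\tilde\psi(\tau,x,\theta)=\frac bx\,\psi(\tau,b^2/x,\theta)\,,
\end{equation}
exchanges $\Hp$ and $\Ip$. It maps Eq.~(\ref{wave}) to the same equation with the inverted function $\eta$. We call a function {\it regular} if it and its inversion are both smooth up to $x=0$. In the coordinate $x/(x+b)$, the equation for $(x+b)\psi$ is hyperbolic with smooth coefficients and two outflow boundaries. Regular data at $\tau=0$ therefore give a regular solution.

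The Aretakis charges are
\begin{equation}
H_L=\frac1{2b^2}\,\partial_x^L\big[\cB\psi-C\,T\psi\big]_L\Big|_{x=0}\,.
\label{charge}
\end{equation}
They are conserved because $\partial_x^L[\partial_x(x^2\partial_xf)-L(L+1)f]$ vanishes at $x=0$ for every smooth $f$. For the same reason $2b^2H_L=\partial_x^L\int[\cL(\chi\psi)]_L\,d\tau\,|_{x=0}$ for any cutoff $\chi$ that rises from $0$ to $1$, so $H_L$ does not depend on the slicing. In ingoing coordinates the bracket in Eq.~(\ref{charge}) takes the familiar form $2(r^2+a^2)\partial_r\psi+2r\psi+a^2\sin^2\theta\,\partial_v\psi$. The charges $I_L$ of $\tilde\psi$ are the Newman-Penrose constants. They are zero if the data vanish at large $r$.

To undo the mode coupling we solve the spheroidal eigenvalue problem as a formal power series in $z$:
\begin{equation}
(\Delta_S+z\sin^2\theta)S_L=-\lambda_L(z)S_L\,,\qquad S_L=\sum_\ell d_{\ell L}(z)P_\ell\,,\qquad d_{LL}=1\,,\qquad\lambda_L(0)=L(L+1)\,.
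\label{spheroidal}
\end{equation}
The only components of $\cos^2\theta\,P_\ell$ other than $P_\ell$ are $\alpha^\pm_\ell P_{\ell\pm2}$, with
$$\alpha^+_\ell=\frac{(\ell+1)(\ell+2)}{(2\ell+1)(2\ell+3)}\,,\qquad\alpha^-_\ell=\frac{\ell(\ell-1)}{(2\ell-1)(2\ell+1)}\,.$$
Hence $d_{\ell L}$ vanishes for odd $\ell-L$, and is $O(z^{|\ell-L|/2})$ otherwise. For $\ell\ge L$ let $c_{\ell L}$ be the coefficient of $z^{(\ell-L)/2}$. It obeys $(\ell-L)(\ell+L+1)c_{\ell L}=-\alpha^+_{\ell-2}c_{\ell-2,L}$ for $\ell>L$, so
\begin{equation}
c_{\ell L}=(-1)^{(\ell-L)/2}\,\frac{\ell!\,(2L-1)!!\,(2L+1)!!}{L!\,(2\ell-1)!!\,(\ell-L)!!\,(\ell+L+1)!!}\,.
\label{c}
\end{equation}
We now replace $z$ by $a^2T^2$ and define
\begin{equation}
\Psi_L=\sum_\ell\frac{2L+1}{2\ell+1}\,d_{\ell L}(a^2T^2)\,\psi_\ell\,,
\label{filter}
\end{equation}
with the series truncated after $z^L$ or at any later order. This is a finite sum, and it involves only the field on one sphere as a function of time.

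Our estimates use the weight
$$\xi=x+2b^2/\tau\,,$$
which is of order $1$ at fixed $r>M$ and of order $1/\tau$ on $\Hp$. We write $f=\cO(\tau^{-p}\xi^{-q})$ if
$$|\tau^j\xi^k\,T^j\partial_x^kf|\lesssim\tau^{-p+\epsilon}\xi^{-q}\qquad(\tau\ge1,\ 0\le x\le x_1)$$
for all $j$, $k$, $x_1$ and all $\epsilon>0$. The implied constants may depend on these parameters and on $f$. Such estimates hold up to the horizon and may be differentiated.

\section{Tails at $r={\rm const}$, along $\Hp$, and along $\Ip$}

The tails are built from
\begin{equation}
\cU_L=\frac1{[\tau(x\tau+2b^2)]^{L+1}}=\tau^{-2L-2}\xi^{-L-1}\,,\qquad\kappa_L=(-1)^{L+1}\frac{L!}{(2L+1)!}\,(2b^2)^{2L+2}\,.
\end{equation}
The function $\cU_L$ is a self-similar solution on the near-horizon AdS$_2$ geometry (cf.~\cite{LMRT,GrallaZimmerman}). Its inversion is $\tilde\cU_L=b^{-2L-1}\tau^{-2L-2}x^L(1+2x/\tau)^{-L-1}$.

\begin{theorem}
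For every regular axisymmetric solution and every $L\ge0$,
\begin{equation}
\Psi_L=\kappa_L\big(H_L\,\cU_L+I_L\,\tilde\cU_L\big)+E_L\,,\qquad E_L,\ \tilde E_L=\cO(\tau^{-2L-3}\xi^{-L-1})\,.
\label{T1}
\end{equation}
\end{theorem}

We next give the tails of the individual multipoles. For general data we put $m_L=0$ and $K_L=H_L$. We say that data are {\it pure} $\ell'$ if $\psi$ and $T\psi$ are both proportional to $P_{\ell'}$ at $\tau=0$, and then write $T\psi|_{\tau=0}=\dot\psi(r)P_{\ell'}$. Only multipoles with the parity of $\ell'$ are excited. For such data $H_L=0$ when $L<\ell'-2$, and we get a sharper statement by putting, for $L\le\ell'-2$,
\begin{equation}
m_L=\ell'-2-L\,,\qquad K_L=\frac{a^{\ell'-L}}{2b^2}\,\frac{2L+1}{2\ell'+1}\,(\ell'-L)(\ell'+L+1)\,c_{\ell'L}\;\partial_r^L\dot\psi(M)\,.
\label{K}
\end{equation}
The two definitions agree at $L=\ell'-2$.

\begin{theorem}
Let the data be regular and vanish at large $r$. With either definition of $m_L$ and $K_L$,
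\begin{equation}
\psi_\ell=\sum_{L=\ell,\,\ell-2,\,\dots}\Big[c_{\ell L}\,a^{\ell-L}\kappa_LK_L\;T^{\ell-L+m_L}\,\cU_L+\cO\big(\tau^{-\ell-L-m_L-3}\,\xi^{-L-1}\big)\Big]\,.
\label{T2}
\end{equation}
\end{theorem}

Both theorems are proved in Appendix C, using the estimates of Appendices A and B.

At fixed $r>M$, Eq.~(\ref{T2}) has the form
\begin{equation}
\psi_\ell=t^{-n}\sum_L\frac{e_{\ell,L}}{(r-M)^{L+1}}+O(t^{-n-1+\epsilon})\,,
\label{profile}
\end{equation}
where the $e_{\ell,L}$ generalize the Ori-Sela prefactor. For general data, and for pure data with $\ell'=0,1$, only the smallest $L$ contributes:
\begin{align}
\ell\ {\rm even}:&\qquad n=\ell+2\,,\qquad e_{\ell,0}=-4b^4\,(-a^2)^{\ell/2}\,\frac{\ell!}{(2\ell-1)!!}\,H_0\,,\label{even}\\
\ell\ {\rm odd}:&\qquad n=\ell+3\,,\qquad e_{\ell,1}=\frac43\,b^8\,(-a^2)^{(\ell-1)/2}\,\frac{(\ell+1)!}{(2\ell-1)!!}\,H_1\,.\label{odd}
\end{align}
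For pure data with $\ell'\ge2$, every $L\le\min(\ell,\ell'-2)$ with the parity of $\ell$ contributes:
\begin{equation}
n=\ell+\ell'\,,\qquad e_{\ell,L}=\frac{(\ell+\ell'-1)!}{(2L+1)!}\,c_{\ell L}\,a^{\ell-L}\kappa_LK_L\,.
\label{pure}
\end{equation}
The empirical profiles of BKS, $r(r-M)^{-1}$ and $r(r-M)^{-2}$, are those of $r\psi_\ell$ when only $L=0$ or $L=1$ is present. For $\ell'\ge4$ and $\ell\ge2$ there are further powers. For example, $\ell'=4$ on EK gives
\begin{equation}
\psi_2\simeq\frac1{t^6}\left[\frac{1024}{315}\,\frac{M^{12}\,\partial_r^2\dot\psi(M)}{(r-M)^3}+\frac{128}{567}\,\frac{M^8\,\dot\psi(M)}{r-M}\right]\,.
\label{42}
\end{equation}

Along $\Hp$, the field and all its transverse derivatives follow from Eq.~(\ref{T2}) and
\begin{equation}
\partial_x^j\,\cU_L\big|_{x=0}=(-1)^j\,\frac{(L+j)!}{L!}\,(2b^2)^{-L-j-1}\,\tau^{j-L-1}\,.
\label{Uhor}
\end{equation}
The $L$th term of $\psi_\ell$ is proportional to $K_L\tau^{-\ell-m_L-1}$. For pure data the field therefore decays as $\tau^{-k-1}$, where
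$$k=\max(\ell,\ell'-2)\,.$$
For $a\ne0$ the coefficient is a nonzero linear functional of the data. If $\ell\le\ell'-2$ it is a nonzero multiple of $K_\ell$. If $\ell\ge\ell'$ it is nonzero for the data
\begin{equation}
\psi=x^{\ell'+1}P_{\ell'}\,,\qquad\dot\psi=0\qquad{\rm near}\ x=0\,,
\label{example}
\end{equation}
whose only nonzero charge is $H_{\ell'}$.

The rates are collected in Table~\ref{rates}. If the data vanish near $\Hp$, then all $K_L$ vanish and the remainders in Eq.~(\ref{T2}) give the last column. The bound along $\Ip$ is derived at the end of Appendix C. All six entries agree with those that BKS inferred numerically.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
 & Data on $\Hp$ & Data vanishing near $\Hp$\\
\hline\hline
$r={\rm const}$ & $n_0$ (sharp) & $n_0+1$ (bound)\\
\hline
$\Hp$ & $k+1$ (sharp) & $k+2$ (bound)\\
\hline
$\Ip$ & $k+2$ (bound) & $k+2$ (bound)\\
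\hline
\end{tabular}
\caption{Decay exponents $n$ of $\psi_\ell$ (of $r\psi_\ell$ on $\Ip$) for pure $\ell'$ data and $a\ne0$. Here $n_0=\ell+\ell'+2$ for $\ell'=0,1$, and $n_0=\ell+\ell'$ otherwise. ``Sharp'' means that the $\tau^{-n}$ term is known and generically nonzero. ``Bound'' means that we prove only $O(\tau^{-n+\epsilon})$.}
\label{rates}
\end{table}

\section{Exact relationship of $e$ and $H$}

At fixed $r>M$, Theorem 1 with $I_L=0$ is Eq.~(\ref{main}). Thus the prefactor of $\Psi_L$ is proportional to $H_L$, with zero intercept and a slope that does not depend on the data. If $I_L\ne0$, measurements at two radii separate the two charges. For EK the first three relations are
\begin{align}
\psi_0&\simeq-16\,\frac{M^4H_0}{(r-M)\,t^2}\,,\qquad\qquad\psi_1\simeq\frac{128}3\,\frac{M^8H_1}{(r-M)^2\,t^4}\,,\\
\psi_2+\frac{M^2}9\,\partial_t^2\psi_0-\frac{2M^4}{567}\,\partial_t^4\psi_0&\simeq-\frac{1024}{15}\,\frac{M^{12}H_2}{(r-M)^3\,t^6}\,.\label{H2}
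\end{align}
We used $5d_{02}=z/9-2z^2/567+O(z^3)$, and dropped terms of Eq.~(\ref{filter}) that are negligible by Eq.~(\ref{rough}) below. The first two terms on the left of Eq.~(\ref{H2}) each decay as $t^{-4}$. The charge $H_2$ appears only after these tails cancel.

BKS work with the multipoles themselves. The horizon quantity that they evaluate is, up to a power of $M$,
$$h_{k,\ell}=\lim_{\tau\to\infty}\partial_r^{k+1}\psi_\ell\big|_{\Hp}\,,$$
and they compare it with the leading tail (\ref{profile}) of the same multipole.

\begin{theorem}
Let $a\ne0$, let the data be pure $\ell'$ and vanish at large $r$, and let $\ell-\ell'$ be even. Then $h_{k,\ell}$ exists.

(i) If $\ell\le\ell'-2$, or if $\ell=\ell'\le1$, then
\begin{equation}
h_{k,\ell}=(-1)^{k+1}\,\frac{(2\ell+1)!\,(k-\ell)!}{\ell!\,(2b^2)^{k+\ell+2}}\;e_{\ell,\ell}\,.
\label{slope}
\end{equation}

(ii) In all other cases $h_{k,\ell}$ is not a function of the prefactors $e_{\ell,L}$. It can be given any value while they are all held fixed.
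\end{theorem}

{\it Proof.} Apply $\partial_x^{k+1}$ to Eq.~(\ref{T2}) at $x=0$. The remainders are $O(\tau^{-1+\epsilon})$. In case (i) the terms with $L<\ell$ decay as $\tau^{L-\ell}$, and $m_\ell=k-\ell$. By Eq.~(\ref{Uhor}),
$$h_{k,\ell}=(-1)^{k+1}\frac{(\ell+k+1)!\,(k-\ell)!}{\ell!\,(2b^2)^{k+\ell+2}}\,\kappa_\ell K_\ell\,,\qquad{\rm while}\qquad e_{\ell,\ell}=\frac{(\ell+k+1)!}{(2\ell+1)!}\,\kappa_\ell K_\ell\,.$$
This gives Eq.~(\ref{slope}). In case (ii) we have $k=\ell\ge\max(\ell',2)$, and the same computation gives
\begin{equation}
h_{\ell,\ell}=\sum_{L=\ell,\,\ell-2,\,\dots}c_{\ell L}\,\frac{(\ell+L+1)!\,(\ell-L)!}{(2L+1)!}\left(\frac a{2b^2}\right)^{\ell-L}H_L\,.
\label{hll}
\end{equation}
By linearity it suffices to find data with $h_{\ell,\ell}\ne0$ and all $e_{\ell,L}=0$. For $\ell'\ge2$ the data (\ref{example}) will do, since the prefactors (\ref{pure}) depend only on $\dot\psi$ at the horizon. For $\ell'\le1$ take $\psi=0$ and $\dot\psi=x^{\ell'+2}$ near $x=0$. The only nonzero charge is then $H_{\ell'+2}$. It enters Eq.~(\ref{hll}) but not Eqs.~(\ref{even}) and (\ref{odd}). $\Box$

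\medskip
For the two anomalous cases of BKS we have
\begin{equation}
e_{2,0}=\frac83\,a^2b^4H_0\,,\qquad h_{2,2}=H_2-\frac{a^2}{3b^4}\,H_0\,.
\end{equation}
These probe independent charges. Restricting to translated Gaussians does not make them linearly related. For instance, let $\psi=0$ and let $\dot\psi$ be a Gaussian centered at $\rho_0$ in some smooth radial coordinate, with horizon value $G(\rho_0)$. By Eq.~(\ref{charge}), $H_0$ is a constant times $G$, while $H_2$ is $G$ times a polynomial of degree exactly two in $\rho_0$. So for no slope $\beta$ is $h_{2,2}-\beta e_{2,0}$ constant on an interval of centers.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
$\ell',\ell,k$ & Exact slope & Result of BKS\\
\hline\hline
$0,0,0$ & $-1/16$ & linear, $-0.07075$\\
\hline
$2,0,0$ & $-1/16$ & linear, $-0.07259$\\
\hline
$4,0,2$ & $-1/128$ & linear, $-0.01195$\\
\hline
$4,2,2$ & $-15/1024$ & linear, $-0.03297$\\
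\hline
$0,2,2$ & no relationship & deviates from linearity\\
\hline
$2,2,2$ & no relationship & deviates from linearity\\
\hline
\end{tabular}
\caption{Theorem 3 for EK with $M=1$, compared with the fits of \cite{BKS}. The slopes in the fourth row refer to different radial profiles and are not comparable. Ours is for the $(r-M)^{-3}$ term of Eq.~(\ref{42}), which typically dominates for a narrow pulse.}
\label{slopes}
\end{table}

Table~\ref{slopes} shows that Theorem 3 divides the six cases just as the simulations do, and that the signs of the slopes agree. The magnitudes do not. In the first three rows the fitted values exceed the exact ones by factors of $1.13$, $1.16$ and $1.53$, and we have not been able to identify the cause from the published description of the fits.

Our normalization passes two independent checks. For ERN, Eq.~(\ref{T1}) gives $\psi|_{\Hp}\simeq-2M^2H_0/\tau$. This is the result of \cite{AAG:ERN}, whose charge is $-M^3H_0$. For any $a$, the late-time limit of $r^2\partial_r(r\psi_0)$ on $\Ip$ is $I^{\rm NP}=-b^3I_0$. Its contribution to Eq.~(\ref{T1}) at fixed $r$ is $4I^{\rm NP}\tau^{-2}$, with the coefficient known from \cite{AAG:2018}.

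\section{Concluding Remarks}

The whole axisymmetric Aretakis hierarchy of an extreme Kerr-Newman BH is measurable at a finite distance, through Eq.~(\ref{main}). Rotation hides the charges with $L\ge2$ beneath the tails of $H_0$ and $H_1$, and the combinations $\Psi_L$ recover them. For ERN we have $\Psi_L=\psi_L$, and the radial equation does not depend on the azimuthal number. Theorem 1 then proves the Ori-Sela law, with its coefficient, for every spherical harmonic.

Equations (\ref{42}) and (\ref{H2}) can be tested with existing codes. So can the relation $e_{2,0}=-\frac23a^2e_{0,0}$, which does not depend on how the horizon charges are normalized.

We have not determined the leading coefficients along $\Ip$ for compactly supported data, or whether the higher charges can be measured there. Our argument does not cover non-axisymmetric modes of rotating BHs, whose tails have a different form \cite{Gajic}. It also leaves open gravitational and nonlinear perturbations.

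\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix A}

We first prove a weak estimate. Call a regular function $f$ {\it tame}, with exponent $N\ge0$, if $f$ and $\tilde f$ both satisfy
\begin{equation}
|\tau^j\xi^k\,T^j\partial_x^kf|\lesssim\tau^N\qquad(\tau\ge1,\ 0\le x\le x_1)
\label{tame}
\end{equation}
for all $j$, $k$ and $x_1$. The point is that $N$ does not depend on $j$ or $k$.

\begin{lemma}
Every regular axisymmetric solution of Eq.~(\ref{wave}) is tame with exponent $1$.
\end{lemma}

A change of slicing shifts $\tau$ by a bounded function and adds a smooth multiple of $T$ to $\partial_x$. It preserves tameness, so we may choose $\eta$ freely.

Let $y=\ln(x/b)$ and $\phi=x^{1/2}\psi$, and let primes denote $d/dy$. In the coordinates $(t,y)$,
$$\cP\phi:=-x^{1/2}\cL\psi=(w^2-a^2\sin^2\theta)\,\phi_{tt}-\phi_{yy}-\Delta_S\phi+\tfrac14\phi\,,\qquad w=2M+2b\cosh y\,.$$
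The inversion is $y\to-y$. Let $D=\partial_y+\eta'\partial_t$ be the derivative at fixed $\tau$. Then
\begin{equation}
\cP=A+(2\eta'D+\eta'')T+CT^2\,,\qquad A=-D^2-\Delta_S+\tfrac14\,,\qquad C=w^2-\eta'^2-a^2\sin^2\theta\,.
\label{P}
\end{equation}
In Steps 1 to 3, $\phi$ is $x^{1/2}$ times any regular function $\psi$ that vanishes for $\tau\le1$, and $F=\cP\phi$. On bounded time intervals $\phi$ and its $T$, $D$ and angular derivatives are $O(e^{-|y|/2})$. The norm $\|\cdot\|$ is that of $L^2(d\tau\,dy\,d\Omega)$.

\medskip
{\it Step 1: the estimate $\|\phi\|\lesssim\|F\|+\|TF\|$.} Put $\nu=w'/(2w)$ and $V=\frac14y\nu-\frac12(y\nu)''$. Since $V\to+\infty$ as $|y|\to\infty$, we can fix $y_0$ with $V\ge1$ for $|y|\ge y_0$ and $\int_{-y_0}^{y_0}V\,dy>0$. Split $\phi$ into its mean over $[-y_0,y_0]$ and a remainder. The Poincar\'e inequality then gives a small $\delta\in(0,1)$ such that
\begin{equation}
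\int_{-y_0}^{y_0}(\phi_y^2+\delta V\phi^2)\,dy\gtrsim\int_{-y_0}^{y_0}\phi^2\,dy\,.
\label{poincare}
\end{equation}
Choose $\eta'=\chi_0(y)\,w\tanh y$, where $0\le\chi_0\le1$ is even, vanishes for $|y|\le y_0$, and equals $1$ for large $|y|$. Then $C\ge4b^2-a^2>0$, and the slices have constant $t$ on $|y|\le y_0$.

Let $f_0(s)$ be smooth, odd and nondecreasing, and let $\chi_1(s)$ be smooth and even with $\delta\le\chi_1\le1$. We require $f_0=s$ and $\chi_1=\delta$ for $|s|\le\frac12$, and $f_0=\chi_1=1$ for $s\ge2$. With a small $\varepsilon_0>0$ and $\sigma={\rm sgn}\,y$, define
$$f=f_0(\varepsilon_0y)\,,\qquad\mu=\chi_1(\varepsilon_0y)\,f\nu\,,\qquad q=\mu+\tfrac12f'\,,\qquad g'=2\sigma\mu w\,.$$
The constant $g(0)$ is fixed below. For large $|y|$ we have $g'=w'$, so $g-|f|w$ and $\hat g=g-f\eta'$ are bounded. Write $p=D\phi$ and $\mathcal E=\frac12(C\phi_t^2+p^2+|\nabla_S\phi|^2+\frac14\phi^2)$. Up to a divergence on the sphere, direct differentiation gives
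\begin{equation}
(g\phi_t+f\phi_y+q\phi)\,F=Tj^\tau+Dj^y+\mathcal Q\,,
\label{identity}
\end{equation}
where
\begin{align*}
j^\tau&=\hat g\,\mathcal E+f\eta'p^2+2q\eta'\phi p+\tfrac12q\eta''\phi^2+C\phi_t(fp+q\phi)\,,\\
j^y&=\hat g\,(\eta'\phi_t^2-p\phi_t)-\tfrac12f\big(C\phi_t^2+p^2-|\nabla_S\phi|^2-\tfrac14\phi^2\big)-q\phi p+\tfrac12q'\phi^2\,,\\
\mathcal Q&=f'\phi_y^2+\mu(\phi_y+\sigma w\phi_t)^2+(1-\chi_1)fww'\phi_t^2+\mu\big(a^2\sin^2\theta\,\phi_t^2+|\nabla_S\phi|^2\big)+\big(\tfrac14\mu-\tfrac12q''\big)\phi^2\,.
\end{align*}

Only the last term of $\mathcal Q$ can be negative. For $|y|\le1/(2\varepsilon_0)$ the first and last terms add up to $\varepsilon_0(\phi_y^2+\delta V\phi^2)$. For $|y|\ge1/(2\varepsilon_0)$ we have $\mu\ge\delta/8$ and $q''=O(\varepsilon_0)$. If $\varepsilon_0$ is small, Eq.~(\ref{poincare}) therefore gives, on each slice,
$$\int\mathcal Q\;\gtrsim\int\big[\phi^2+\mu(\phi_y+\sigma w\phi_t)^2\big]\,.$$

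For large $|y|$ the three middle terms of $j^\tau$ equal $|\eta'|(p+\sigma q\phi)^2+q(\frac12\eta''-q|\eta'|)\phi^2$. The last coefficient is bounded, because $\eta''$ and $2q|\eta'|$ are both $2b\cosh y+O(1)$. Hence $j^\tau\ge\mathcal E$ everywhere once $g(0)$ is large. As $y\to\pm\infty$, the outward flux $\pm j^y$ has the same limit as $\hat g|\eta'|\phi_t^2\ge0$.

Now integrate Eq.~(\ref{identity}) over $\tau\le\tau_1$, and write the multiplier as $f(\phi_y+\sigma w\phi_t)+q\phi+(g-|f|w)\phi_t$. Since $f^2\lesssim\mu$, the first two parts are absorbed by $\int\mathcal Q$ at the cost of $\|F\|^2$. In the third we integrate by parts in $\tau$. The bulk term costs $\|TF\|^2$. The boundary term is absorbed by $\int\mathcal E$, at the cost of $\int_{\tau=\tau_1}F^2\le2\|F\|\,\|TF\|$. Letting $\tau_1\to\infty$ completes Step 1.

\medskip
{\it Step 2: higher derivatives.} Let $\cY$ be the space of functions with $T^iD^k\Delta_S^j\phi\in L^2$ for all $i,j,k$. We claim that $F\in\cY$ implies $\phi\in\cY$. The operators $T$ and $\Delta_S+a^2\sin^2\theta\,T^2$ commute with $\cP$. Step 1 and induction on $j$ therefore give $T^i\Delta_S^j\phi\in L^2$.

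For radial derivatives we work on $0\le x\le b$, where $\gamma=-x\eta'\ge0$. The other half follows by inversion. Note that $\phi^2dy=\psi^2dx$. Differentiating $\cL\psi=-x^{-1/2}F$ gives
$$\big[2\gamma T+x^2\partial_x+2(k+1)x\big]\,\partial_x^{k+1}\psi=R_k\,.$$
Here $R_k$ consists of $-\partial_x^k(x^{-1/2}F)$ and of terms $\partial_x^{k'}T^i\Delta_S^j\psi$ with $k'\le k$ and bounded coefficients. Multiply by $x^{2k+1}\partial_x^{k+1}\psi$ and integrate over $\tau\le\tau_1$. The boundary terms are nonnegative, so in $L^2(d\tau\,dx\,d\Omega)$
$$(k+\tfrac12)\,\|x^{k+1}\partial_x^{k+1}\psi\|\le\|x^kR_k\|\,.$$
The same holds after applying the two commuting operators. Induction on $k$ proves the claim.

\medskip
{\it Step 3: time weights.} By Eq.~(\ref{P}),
$$\cP\,\tau T=(\tau T+1)\,\cP-A+CT^2\,.$$
Thus $\cP(\tau T)^j\phi$ equals $(\tau T+1)^jF$ plus a combination of $A(\tau T)^i\phi$ and $CT^2(\tau T)^i\phi$ with $i<j$. Both $A$ and $CT^2$ preserve $\cY$. If $F$ has compact support in $\tau$, Step 2 and induction give $(\tau T)^j\phi\in\cY$ for all $j$. This applies to any regular solution multiplied by a cutoff in $\tau$ that rises from $0$ to $1$.

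\medskip
{\it Step 4: pointwise bounds.} Let $\psi$ now be a regular solution, and let $x\le x_1$. Denote by $\cD$ any operator built from $x\partial_x$, $T$, $\Delta_S$ and smooth functions of $(x,\cos\theta)$. Step 3 gives $\cD(\tau T)^j\psi\in L^2(d\tau\,dx\,d\Omega)$.

Since $\gamma(0)\ne0$, Eq.~(\ref{wave}) has the form $T\partial_x\psi=\cD\psi$. By induction, $T^k\partial_x^k\cD\psi$ is again of the form $\cD\psi$. Therefore $T^{k+1}\partial_x^k\cD(\tau T)^j\psi$ and its $x$ derivative lie in $L^2$, with all their time and angular derivatives. By Sobolev embedding this function is bounded. Integrating $k+1$ times in $\tau$ gives
$$|\partial_x^k\,\cD(\tau T)^j\psi|\lesssim\tau^{k+1}\,.$$
In particular $x^k\partial_x^k(\tau T)^j\psi$ and $\tau^{-k}\partial_x^k(\tau T)^j\psi$ are both $O(\tau)$, which is Eq.~(\ref{tame}) with $N=1$. The same argument applies to $\tilde\psi$. $\Box$

\setcounter{equation}{0}
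\renewcommand{\theequation}{B\arabic{equation}}
\section*{Appendix B}

We next show that, for a single radial equation, tameness implies the exact tail.

\begin{lemma}
Let $U(\tau,x)$ and $Y(\tau,x)$ be tame and vanish for $\tau\le1$, and let $Y$ have exponent $N$. Suppose that
\begin{equation}
\partial_x(x^2\partial_xU)-L(L+1)U+\cB\,TU+\mathcal C\,T^2U=J+T^nY\,,\qquad n\ge N+2L+3\,.
\label{radial}
\end{equation}
Here $\mathcal C$ is a polynomial in $T$ whose coefficients are smooth functions of $x/(x+b)\in[0,1]$, and $J$ is regular with compact support in $\tau$. Put
$$H=\frac1{2b^2}\,\partial_x^L\!\int J\,d\tau\,\Big|_{x=0}\,,\qquad I=\frac1{2b^2}\,\partial_x^L\!\int\tilde J\,d\tau\,\Big|_{x=0}\,.$$
Then $E=U-\kappa_L(H\cU_L+I\tilde\cU_L)$ satisfies $E,\tilde E=\cO(\tau^{-2L-3}\xi^{-L-1})$.
\end{lemma}

The hypotheses are invariant under inversion, so each estimate for $U$ has a counterpart for $\tilde U$. We begin with two observations.

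\medskip
(a) {\it If $f$ obeys Eq.~(\ref{tame}) for some $N$, and $|f|\lesssim\tau^{-p+\epsilon}\xi^{-q}$ for all $\epsilon>0$, then $f=\cO(\tau^{-p}\xi^{-q})$.}

To see this, rescale a box with sides comparable to $\tau$ and $\xi$ to the unit square. There $\|f\|_{C^k}\lesssim\|f\|_{C^0}^{1-k/s}\|f\|_{C^s}^{k/s}$. Since $\tau^{-1}\lesssim\xi\lesssim1$, the loss is an arbitrarily small power of $\tau$ when $s$ is large.

\medskip
(b) {\it If $\partial_x^{L+1}f$ and $\partial_x^{L+1}\tilde f$ are $\cO(\tau^{-p}\xi^{-2L-2})$, then $f$ and $\tilde f$ are $\cO(\tau^{-p}\xi^{-L-1})$.}

Indeed, with $\vartheta=x\partial_x$ we have $x^{L+1}\partial_x^{L+1}=\prod_{j=0}^L(\vartheta-j)$, and inversion replaces $\vartheta$ by $-1-\vartheta$. On compact subsets of $x>0$, both $\prod_{j=0}^L(\vartheta-j)f$ and $\prod_{j=0}^L(\vartheta+1+j)f$ are therefore $\cO(\tau^{-p})$. The two polynomials have no common root, so some combination of them with polynomial coefficients equals $1$. Hence $f=\cO(\tau^{-p})$ on those subsets. Integrating $L+1$ times inward from $x=b$ proves (b).

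\medskip
{\it Iteration.} Suppose that $U,\tilde U=\cO(\tau^{-p}\xi^{-L-1})$ for an integer $p\le2L+2$. By tameness this holds for some $p\le0$. The operator $\cB-2b^2\partial_x$ is a combination of $x\partial_x$ and $1$ with smooth coefficients. So Eq.~(\ref{radial}) reads
$$\partial_x(x^2\partial_xU)-L(L+1)U+2b^2\,T\partial_xU=R\,,\qquad R=\cO(\tau^{-p-1}\xi^{-L-1})\,.$$
Set $X=2b^2T+x^2\partial_x$ and $Z=(\tau\xi)^{2L+2}\partial_x^{L+1}U$. Applying $\partial_x^L$ turns the left side into $[X+2(L+1)x]\partial_x^{L+1}U$. Since $X(\tau\xi)=x\tau\xi$, we obtain
\begin{equation}
XZ=(\tau\xi)^{2L+2}\,\partial_x^LR=\cO(\tau^{2L+1-p}\,\xi)\,.
\label{transport}
\end{equation}
The integral curve of $X$ through $(\tau,x)$ is
\begin{equation}
x(s)=\frac x{1+x(\tau-s)/(2b^2)}\lesssim\frac1{1+\tau-s}\,,\qquad1\le s\le\tau\,.
\label{curve}
\end{equation}
Along it $\int_1^\tau\xi\,ds\lesssim\ln(2\tau)$, and $Z=0$ at $s=1$. If $p\le2L+1$, it follows that $|Z|\lesssim\tau^{2L+1-p+\epsilon}$. By (a), $\partial_x^{L+1}U=\cO(\tau^{-p-1}\xi^{-2L-2})$, and likewise for $\tilde U$. By (b) we may replace $p$ by $p+1$. After finitely many steps we reach $p=2L+2$.

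\medskip
{\it The coefficient.} Apply $\partial_x^L$ to Eq.~(\ref{radial}) at $x=0$ and integrate in $\tau$. For large $\tau$,
$$\partial_x^L\big(\cB U+\mathcal C\,TU-T^{n-1}Y\big)\big|_{x=0}=2b^2H\,.$$
With $p=2L+2$, every term on the left except $2b^2\partial_x^{L+1}U$ is $O(\tau^{-1+\epsilon})$. Thus $Z(\tau,0)=(2b^2)^{2L+2}H+O(\tau^{-1+\epsilon})$.

Equation (\ref{transport}) also gives $|\partial_x(XZ)|\lesssim\tau^{-1+\epsilon}$. Comparing the integrals of $XZ$ along the curve (\ref{curve}) and along $x=0$, we find
$$|Z(\tau,x)-Z(\tau,0)|\lesssim\int_1^\tau\frac{s^{-1+\epsilon}}{1+\tau-s}\,ds\lesssim\tau^{-1+2\epsilon}\,.$$
Finally, $\kappa_L\partial_x^{L+1}\cU_L=(2b^2)^{2L+2}(\tau\xi)^{-2L-2}$ and $\partial_x^{L+1}\tilde\cU_L=\cO(\tau^{-2L-3})$. By (a), $\partial_x^{L+1}E=\cO(\tau^{-2L-3}\xi^{-2L-2})$, and likewise for $\tilde E$. The lemma follows from (b). $\Box$

\setcounter{equation}{0}
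\renewcommand{\theequation}{C\arabic{equation}}
\section*{Appendix C}

We now prove Theorems 1 and 2. By Lemma 1, $T^j\psi_\ell=\cO(\tau^{1-j})$. An identity between formal series in $z=a^2T^2$ therefore holds, after truncation at order $z^s$, with an error $\cO(\tau^{-2s-1})$. We first take $s$ as large as needed.

\medskip
{\it Reduction to Lemma 2.} Choose $\zeta\in C_c^\infty(1,2)$ with integral $1$ and with vanishing moments of orders $1,\dots,2s+1$. Put
$$\psi^\zeta(\tau)=\int_0^\infty\zeta(\tau-\tau')\,\psi(\tau')\,d\tau'\,.$$
This function is tame with exponent $1$ and vanishes for $\tau\le1$. By Taylor's theorem, $\psi^\zeta-\psi$ and its inversion are $\cO(\tau^{-2s-1})$, so we may replace $\psi$ by $\psi^\zeta$. Integration by parts gives
$$\cL\psi^\zeta=\zeta F_0+(T\zeta)F_1\,,\qquad F_0=(\cB\psi-CT\psi)|_{\tau=0}\,,\qquad F_1=-C\psi|_{\tau=0}\,.$$

The angular part of $\cL$ is the symmetric operator $\Delta_S+z\sin^2\theta$, and $\Psi_L$ is a multiple of the inner product of the field with $S_L$. By Eq.~(\ref{spheroidal}), $\Psi_L$ satisfies Eq.~(\ref{radial}) with $n=2s+2$ and with $Y$ a finite combination of time derivatives of multipoles of $\psi^\zeta$. The difference $\lambda_L(z)-L(L+1)$ is included in $\mathcal CT^2$. The source is
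\begin{equation}
J=\sum_\ell\frac{2L+1}{2\ell+1}\,d_{\ell L}(a^2T^2)\big[\zeta F_0+(T\zeta)F_1\big]_\ell\,.
\label{source}
\end{equation}
Its time integral is $(F_0)_L$, so $H=H_L$ and $I=I_L$. Lemma 2 gives Eq.~(\ref{T1}) for large $s$.

\medskip
{\it Pure data.} Here $F_0$ and $F_1$ contain only the multipoles $\ell'$ and $\ell'\pm2$, and $(F_0)_{\ell'-2}=-a^2\alpha^-_{\ell'}\dot\psi$. Let $L\le\ell'-2$ and $m=m_L$. Equation (\ref{source}) then has the form $J=T^mJ_1$, where $J_1$ has compact support in $\tau$ and
$$\int J_1\,d\tau=-\frac{2L+1}{2\ell'-3}\,\alpha^-_{\ell'}\,c_{\ell'-2,L}\,a^{\ell'-L}\dot\psi=\frac{2L+1}{2\ell'+1}\,(\ell'-L)(\ell'+L+1)\,c_{\ell'L}\,a^{\ell'-L}\dot\psi\,.$$
We used $\alpha^-_{\ell'}/(2\ell'-3)=\alpha^+_{\ell'-2}/(2\ell'+1)$ and the recursion for $c_{\ell L}$.

Let $U$ be the $m$-fold time integral of $\Psi_L$ from $\tau=1$. It is tame, because $\xi$ decreases with $\tau$. It satisfies Eq.~(\ref{radial}) with source $J_1$ and $n=2s+2-m$. Lemma 2 applies with $H=K_L$ and $I=0$. Differentiating $m$ times gives
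\begin{equation}
\Psi_L=\kappa_LK_L\,T^{m_L}\cU_L+E\,,\qquad E,\ \tilde E=\cO(\tau^{-2L-m_L-3}\xi^{-L-1})\,.
\label{refined}
\end{equation}
When $m_L=0$ this is Eq.~(\ref{T1}) with $I_L=0$, so it holds in all the cases of Theorem 2.

\medskip
{\it Return to multipoles.} The formal eigenfunctions $S_L$ are orthogonal, so
$$\sum_\ell\frac{2L+1}{2\ell+1}\,d_{\ell L}\,d_{\ell L'}=\mathcal N_L(z)\,\delta_{LL'}\,,\qquad\mathcal N_L=1+O(z)\,.$$
These matrices are power series in $z$ with banded coefficients and with the identity as constant term. A one-sided inverse is therefore two-sided, and
\begin{equation}
\psi_\ell=\sum_L\frac{d_{\ell L}(z)}{\mathcal N_L(z)}\,\Psi_L\,,\qquad z=a^2T^2\,,
\label{inverse}
\end{equation}
as formal series. The $L$th term carries at least $|L-\ell|$ time derivatives. By tameness, the terms with $L>L_0$ decay as fast as we wish once $L_0$ is large. We fix $L_0$ first, and then take $s$ large enough for all $L\le L_0$.

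For any regular data, Eqs.~(\ref{T1}) and (\ref{inverse}) and the bound $\xi^{-1}\lesssim\tau$ now give
\begin{equation}
\psi_\ell,\ \tilde\psi_\ell=\cO(\tau^{-\ell-2}\xi^{-1})\,.
\label{rough}
\end{equation}
The terms of Eq.~(\ref{filter}) beyond $z^L$ are thus $\cO(\tau^{-2L-4}\xi^{-1})$, and can be absorbed in $E_L$. This proves Theorem 1 for every truncation order $s\ge L$.

For Theorem 2, insert Eq.~(\ref{refined}) in Eq.~(\ref{inverse}). The terms with $L\le\ell$ give Eq.~(\ref{T2}). A term with $L\ge\ell+2$ is $\cO(\tau^{-3L+\ell-m_L-2}\xi^{-L-1})$. Since $m_\ell-m_L\le L-\ell$, this is at most $\tau^{-2\ell-m_\ell-2}\xi^{-\ell-1}$ times $(\tau^2\xi)^{-(L-\ell)}\lesssim\tau^{-2}$. It is absorbed in the remainder of the term $L=\ell$. $\Box$

\medskip
Finally, the inversion of Eq.~(\ref{refined}) gives $\tilde\Psi_L=O(\tau^{-L-m_L-2+\epsilon})$ at $x=0$. For pure data, $\min_L(|\ell-L|+L+m_L+2)=k+2$. By Eq.~(\ref{inverse}), $r\psi_\ell=O(\tau^{-k-2+\epsilon})$ along $\Ip$, as stated in Table~\ref{rates}.

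\end{document}
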